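\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We give a short proof that germs of biholomorphisms between Levi non-degenerate
hypersurfaces in $\C^{n+1}$ are determined by their 2-jets. Bertrand and
Blanc-Centi obtained this for hypersurfaces of class $\mathcal C^4$ by means of
stationary discs. Our proof rests on the mean value theorem and the maximum
principle in a disc, and class $\mathcal C^2$ suffices. A variant covers
continuous hypersurfaces that osculate a non-degenerate hyperquadric at one point.
\end{abstract}

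\title[A short proof of 2-jet determination]{A short proof of 2-jet determination
for Levi non-degenerate hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A local biholomorphism of $\C^{n+1}$, $n\ge1$, has infinitely many free Taylor
coefficients. This freedom largely disappears when the map has to send a given
real hypersurface to another one. For real-analytic Levi non-degenerate
hypersurfaces, the work of \'E.~Cartan \cite{Ca}, Tanaka \cite{Ta}, and Chern and
Moser \cite{CM} shows that the derivatives of order at most two at one point
determine the map. Ebenfelt \cite{E} treated smooth hypersurfaces and one-sided
maps, and the survey \cite{LM} describes later developments. For hypersurfaces of
finite smoothness, the basic result is due to Bertrand and Blanc-Centi.

\begin{theo}[{\cite[Theorem 0.2]{BB}}]\label{thmBB}
Suppose that $\Gamma,\Gamma'\subset\C^{n+1}$ are real hypersurfaces of class
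$\mathcal C^4$ and that $\Gamma$ is Levi non-degenerate at a point $p$. Two germs
at $p$ of biholomorphisms which map $\Gamma$ onto $\Gamma'$ and have the same
2-jet at $p$ are equal.
\end{theo}

The proof in \cite{BB} is built on Lempert's stationary discs \cite{Le}. It lifts
the discs of a hyperquadric to the cotangent bundle, studies the partial indices
of the resulting Riemann--Hilbert problem, perturbs the discs by a theorem of
Globevnik \cite{Gl}, and estimates the action of the map on them in H\"older
norms. The method has been extended to higher codimension, still in class
$\mathcal C^4$, in \cite{BBM,Tu1} and most recently in \cite{BM}.

The other standard method is the power series argument of Chern and Moser; see
\cite{Be,KMZ} and the exposition in \cite[Section 4]{BcM}. One expands the mapping
equation by weight, and solves a linear equation on the hyperquadric by separating
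bidegrees. Since there is no a priori bound on the weight at which two maps first
differ, the defining function is expanded to all orders. Tumanov \cite{Tu2} avoids
this by deriving a differential equation for weighted jets along complex tangential
curves. His 2-jet theorem concerns CR maps and is stated in class $\mathcal C^5$,
with a remark that this can be lowered.

\bigskip

The purpose of this note is to prove Theorem \ref{thmBB} by an elementary argument,
which also saves two derivatives.

\begin{theo}\label{thmmain}
Theorem \ref{thmBB} holds for hypersurfaces of class $\mathcal C^2$.
\end{theo}

The proof has two steps. Suppose that $F\ne\id$ preserves $\Gamma$ and has the
2-jet of the identity. First, the part $X$ of lowest weight in $F-\id$ is a
polynomial vector field tangent to the model hyperquadric. To see this we apply the
mean value theorem to the defining function between a point of $\Gamma$ and its
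image. Two derivatives of $\Gamma$ are then enough, however large the weight of $X$
may be. Second, $X=0$. Indeed, on a generic complex line through the origin, the
tangency condition says that a certain polynomial in one variable is purely
imaginary on a circle, and such a polynomial is constant.

The outline, namely weights and reduction to a linear equation on the hyperquadric,
is that of \cite{CM}, and Proposition \ref{propmodel} below is a known consequence
of \cite[Section 2]{CM}. For $\mathcal C^\infty$ hypersurfaces the tangency of $X$
is also known, see \cite{KMZ}. The dilations come from Pinchuk's scaling method
\cite{Pi} and are the ones used in \cite{BB}. Slicing by complex lines through a
boundary point goes back at least to Burns and Krantz \cite{BK}, and the discs that
these lines cut out are the stationary discs of the model in \cite{BB}. Our
contribution is the short proof of each of the two steps. No result from the papers
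cited is used.

\bigskip

A small change in the first step removes differentiability altogether.

\begin{theo}\label{thmcont}
Let $\langle\cdot,\cdot\rangle$ be a non-degenerate Hermitian form on $\C^n$, and
let $\Gamma\subset\C^n_z\times\C_w$ be given near $0$ by
$$\re w=\langle z,z\rangle+\psi(z,\im w),$$
where $\psi$ is a continuous real function with $\psi(z,v)=o(|z|^2+|v|)$ at the
origin. Two germs at $0$ of biholomorphisms which map $\Gamma$ onto the same germ
of a set and have the same 2-jet at $0$ are equal.
\end{theo}

As in Theorem \ref{thmBB}, our maps are holomorphic in a full neighborhood of the
point. The separate results of \cite{BB} on CR diffeomorphisms, proper maps and
almost complex structures are not considered here.

\bigskip

Section 1 fixes the coordinates and Section 2 treats the hyperquadric. Theorem
\ref{thmmain} is proved in Section 3. Section 4, which is not needed for it,
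contains the proof of Theorem \ref{thmcont}.

\section{Coordinates for a Levi non-degenerate hypersurface}

We write points of $\C^{n+1}$ as $(z,w)\in\C^n\times\C$ and put $v=\im w$.
Hermitian forms are linear in the first argument and conjugate linear in the second.

Let $\Gamma$ be a real hypersurface of class $\mathcal C^2$ through $p$. In suitable
complex affine coordinates, $p=0$ and $\Gamma$ is a graph $\re w=\varphi(z,v)$, with
$\varphi$ of class $\mathcal C^2$, $\varphi(0)=0$ and $d\varphi_0=0$. The Taylor
polynomial of order two of $\varphi(z,0)$ has the form
$\langle z,z\rangle+\re h(z)$, where $\langle\cdot,\cdot\rangle$ is a Hermitian form
and $h$ is a holomorphic quadratic form. Taking $w-h(z)$ as the new coordinate $w$
replaces $\varphi$ by $\varphi(z,v+\im h(z))-\re h(z)$ and so removes $h$. Then
$\Gamma$ has the defining function
\begin{equation}\label{eqrho}
\rho(z,w)=r(z,w)-\psi(z,v),\qquad r(z,w):=\re w-\langle z,z\rangle,
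\end{equation}
where $\psi$ is of class $\mathcal C^2$ and
\begin{equation}\label{eqpsi}
\psi(0)=0,\qquad d\psi_0=0,\qquad D_z^2\psi(0)=0.
\end{equation}
Here $D_z$ denotes differentiation in the $2n$ real variables $\re z,\im z$.

Levi non-degeneracy of $\Gamma$ at $0$ means that $\langle\cdot,\cdot\rangle$ is
non-degenerate, which we assume from now on. The model hyperquadric is $Q:=\{r=0\}$.

\section{The model case: vector fields tangent to a hyperquadric}

A holomorphic map $X=(f,g):\C^{n+1}\to\C^n\times\C$ is \emph{tangent to $Q$} if
$dr_q(X(q))=0$ for every $q\in Q$, that is, if
\begin{equation}\label{eqtangent}
\re\big(g(z,w)-2\langle f(z,w),z\rangle\big)=0\qquad\text{for all }(z,w)\in Q.
\end{equation}

\begin{prop}\label{propmodel}
Let $X=(f,g)$ be a holomorphic polynomial map whose monomials all have degree at
least $3$. If $X$ is tangent to $Q$, then $X=0$.
\end{prop}

\begin{proof}
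Throughout the proof, $f$ and $g$ are evaluated at $(\zeta a,\zeta)$, with
$a\in\C^n$ and $\zeta\in\C$. They are then divisible by $\zeta^3$, so
$$P_a(\zeta):=\frac{2}{\zeta}\,\langle ga-f,a\rangle-\frac{g}{\zeta^2}$$
is a polynomial in $\zeta$ with $P_a(0)=0$.

Fix $a$ with $\langle a,a\rangle\neq0$. The point $(\zeta a,\zeta)$ belongs to $Q$
exactly when $\zeta$ lies on the circle $\re\zeta=\langle a,a\rangle|\zeta|^2$. For
$\zeta\ne0$ on this circle we have $1/\bar\zeta=2\langle a,a\rangle-1/\zeta$, and
therefore
$$\frac{g-2\langle f,\zeta a\rangle}{|\zeta|^2}
=\frac g\zeta\Big(2\langle a,a\rangle-\frac1\zeta\Big)-\frac2\zeta\,\langle f,a\rangle
=P_a(\zeta).$$
By \eqref{eqtangent}, the harmonic function $\re P_a$ vanishes on the circle, hence
on the disc that it bounds. Thus $P_a$ is constant, and $P_a\equiv P_a(0)=0$. The
vectors $a$ with $\langle a,a\rangle\ne0$ are dense, so
\begin{equation}\label{eqkey}
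g=2\zeta\,\langle ga-f,a\rangle\qquad\text{for all }a\in\C^n,\ \zeta\in\C.
\end{equation}

Now fix $\zeta\neq0$. Since $f$ and $g$ are holomorphic in $a$, applying
$\partial/\partial\bar a_j$ to \eqref{eqkey} gives $\langle ga-f,e_j\rangle=0$ for
each vector $e_j$ of the standard basis. By non-degeneracy, $f=ga$. Then
\eqref{eqkey} gives $g=0$, and so $f=0$. Hence $X$ vanishes on $\{w\neq0\}$, and
$X=0$.
\end{proof}

\begin{rem}
The degree $3$ is needed only to get $P_a(0)=0$, and it cannot be lowered. The field
$X=(iwz,iw^2)$ is tangent to $Q$ and has $P_a\equiv-i$. Its flow
$(z,w)\mapsto(z,w)/(1-isw)$, $s\in\R$, preserves $Q$ and has the 1-jet of the
identity at $0$. So 1-jets would not suffice in Theorem \ref{thmmain}.
\end{rem}

\section{2-jet determination of biholomorphisms}

Let $G$ and $H$ be two germs as in Theorem \ref{thmmain}, and set
$F:=H^{-1}\circ G$. Then $F$ preserves the germ of $\Gamma$ at $p$ and has the 2-jet
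of the identity. These properties do not depend on the holomorphic coordinates, so
we may assume that $p=0$ and that \eqref{eqrho} and \eqref{eqpsi} hold. We have to
show that $F=\id$.

\subsection{Dilations}

For $t>0$, put
$$\Lambda_t(z,w):=(tz,t^2w),\qquad \rho_t:=t^{-2}\rho\circ\Lambda_t,\qquad
F_t:=\Lambda_t^{-1}\circ F\circ\Lambda_t.$$
On any given ball, and for $t$ small enough, $\rho_t$ and $F_t$ are defined and
$F_t$ maps zeros of $\rho_t$ to zeros of $\rho_t$. All limits below are taken as
$t\to0^+$.

\begin{lem}\label{lemrho}
On every ball, $\rho_t\to r$ and $d\rho_t\to dr$ uniformly.
\end{lem}

\begin{proof}
The function $r-\rho_t=t^{-2}\psi(tz,t^2v)$ vanishes at $0$ together with its
differential. Its second derivatives are $D_z^2\psi$, $tD_z\partial_v\psi$ and
$t^2\partial_v^2\psi$, evaluated at $(tz,t^2v)$. By \eqref{eqpsi} and continuity,
they tend to $0$ uniformly on balls. Integrating along rays from $0$ gives the
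result.
\end{proof}

\begin{lem}\label{lemF}
If $F\neq\id$, there are an integer $m\ge1$ and a holomorphic polynomial map
$X\ne0$, whose monomials all have degree at least $3$, such that
$$F_t=\id+t^mX+O(t^{m+1})\qquad\text{uniformly on every ball.}$$
\end{lem}

\begin{proof}
The Taylor series of $F-\id$ contains only monomials $z^\alpha w^j$ with
$|\alpha|+j\ge3$. In $F_t-\id$, such a monomial is multiplied by
$t^{|\alpha|+2j-1}$ if it occurs in a $z$-component, and by $t^{|\alpha|+2j-2}$ if
it occurs in the $w$-component. These exponents are positive, and each value is
taken by finitely many monomials. Hence $F_t=\id+\sum_{k\ge1}t^kX_k$, where the
$X_k$ are polynomial maps with monomials of degree at least $3$. On any given ball,
the series converges absolutely and uniformly for small $t$. Take for $X=X_m$ its
first non-zero coefficient.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}

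Suppose that $F\ne\id$, and let $m$ and $X$ be given by Lemma \ref{lemF}. Fix
$q=(z,w)\in Q$ and set
\begin{equation}\label{eqqt}
q_t:=\big(z,\,w-\rho_t(q)\big).
\end{equation}
Since $\rho_t(q)$ is real, \eqref{eqrho} gives $\rho_t(q_t)=0$. Since
$\rho_t(q)\to r(q)=0$, we have $q_t\to q$. For small $t$, the function $\rho_t$
therefore vanishes at both $q_t$ and $F_t(q_t)$. By the mean value theorem, there is
a point $\xi_t$ on the segment joining them such that
$$(d\rho_t)_{\xi_t}\left(\frac{F_t(q_t)-q_t}{t^m}\right)=0.$$
By Lemma \ref{lemF}, the vector in parentheses tends to $X(q)$, and $\xi_t\to q$.
Lemma \ref{lemrho} now gives $dr_q(X(q))=0$. Thus $X$ is tangent to $Q$, and $X=0$
by Proposition \ref{propmodel}. This contradiction shows that $F=\id$. \qed

\section{The continuous case}

We now prove Theorem \ref{thmcont}. In place of the mean value theorem, we maximize
a smooth test function on the dilated hypersurfaces. This device is borrowed from
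the theory of viscosity solutions \cite{CIL}.

Define $\rho$ by \eqref{eqrho}, and $F$, $\rho_t$, $F_t$ as in Section 3. The
hypothesis on $\psi$ implies that $\rho_t\to r$ uniformly on balls. Suppose that
$F\ne\id$. Lemma \ref{lemF} does not involve $\Gamma$, so it again provides $m$ and
$X\neq0$.

Fix $q\in Q$ and a sign $\sigma=\pm1$. Let $B$ be the closed unit ball centered at
$q$, and put
$$u(\xi):=\sigma r(\xi)-|\xi-q|^2,\qquad K_t:=B\cap\{\rho_t=0\}.$$
For small $t$, the set $K_t$ is compact and contains the point $q_t$ defined by
\eqref{eqqt}. Let $\eta_t$ be a point where $u|_{K_t}$ attains its maximum. Then
$$|\eta_t-q|^2=\sigma r(\eta_t)-u(\eta_t)\le\sup_B|r-\rho_t|-u(q_t)\longrightarrow0,$$
because $u(q_t)\to u(q)=0$. So $\eta_t$ and $F_t(\eta_t)$ both tend to $q$. It
follows that $F_t(\eta_t)\in K_t$ for small $t$, and hence
$u(F_t(\eta_t))-u(\eta_t)\le0$. We divide by $t^m$ and let $t\to0$. As $u$ is
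smooth, Lemma \ref{lemF} yields
$$\sigma\,dr_q(X(q))=du_q(X(q))\le0.$$
This holds for both signs, so $X$ is tangent to $Q$. Proposition \ref{propmodel}
gives $X=0$, a contradiction. \qed

\end{document}
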